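\documentclass[12pt]{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notrems}[theorem]{Notation and Remarks}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Isospectrality and integrability: a short proof]
{A short proof that the spectrum does not determine integrability
of the geodesic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


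\begin{abstract}
Schueth found two isospectral eight-dimensional nilmanifolds of which exactly
one has Liouville integrable geodesic flow. We give a short proof of her
theorem which does not use the three general results of Gordon--Wilson and
Butler behind the original argument. We write both manifolds by one formula, in
which only a complex structure on~$\R^4$ changes. Isospectrality then follows
from Poisson summation. The first integrals on one manifold commute because
left and right invariant momenta do. On the other manifold, the exactness of a
single two-form excludes integrability.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\noindent
Two closed Riemannian manifolds are \emph{isospectral} if their Laplace
operators on functions have the same eigenvalues with the same multiplicities.
Trace formulas tie these eigenvalues to the closed geodesics, so one may ask
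which features of the geodesic flow isospectral manifolds must share.

The geodesic flow of an $n$-dimensional Riemannian manifold~$M$ is
\emph{completely integrable} in the sense of Liouville if it has first
integrals $f_1,\dots,f_n\in C^\infty(T^*M)$ whose Poisson brackets vanish and
whose differentials are linearly independent on an open dense subset
of~$T^*M$. Our purpose is to give a simpler proof of the following result of
D.~Schueth \cite[Theorem~3.10]{Schueth}.

\begin{maintheorem}
There are isospectral closed connected Riemannian manifolds $M$ and~$M'$ such
that the geodesic flow of~$M$ is completely integrable and that of~$M'$ is not.
Both can be taken to be two-step nilmanifolds of dimension eight.
\end{maintheorem}

The proof in~\cite{Schueth}, which is the only one we know of, combines three
general results on two-step nilmanifolds: an isospectrality criterion of
C.~Gordon and E.~Wilson \cite[3.2, 3.7, 3.8]{GW}, L.~Butler's integrability
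theorem for Heisenberg--Reiter groups \cite[Theorem~2.22]{ButlerA}, and his
nonintegrability theorem \cite[Theorem~1.3]{ButlerB}. Schueth also confirms
integrability directly, by building first integrals from explicit eigenvectors
and computing their Hamiltonian vector fields.

We keep her manifolds, but use none of these results. Besides Poisson summation
and Sard's theorem, we quote only the Liouville--Arnold theorem and two standard
properties of the heat kernel. There are three simplifications.

First, in suitable coordinates the two manifolds differ only by the choice of
an orthogonal complex structure on~$\R^4$. Any two such structures are conjugate
by an isometry fixing a prescribed vector. This matches the two heat traces term
by term, and no eigenvalue, multiplicity or heat kernel has to be computed.

Second, we choose the first integrals on~$M$ so that six of them are functions
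of the momenta of an abelian group of isometries, and the other two are
invariant under that group. Their commutativity is then almost automatic.

Third, we deduce nonintegrability of~$M'$ from the fact that two cohomology
classes of degree one on a torus are linearly dependent if their product
vanishes.

Several ingredients come from earlier work. Proposition~\ref{prop:isosp} is a
special case of the Gordon--Wilson criterion, and the change of variables on
each Fourier mode in our proof of it occurs in \cite[Remarks~1.9]{GW}. Heat
traces were used to prove isospectrality of nilmanifolds by DeTurck and
Gordon~\cite{DG}. The calculation closest to~(\ref{eq:trace}) is one of Bauer,
Furutani and Iwasaki, reproduced in \cite[Section~3]{BFIL}, which starts from an
explicit formula for the heat kernel. Our first integrals are modifications of
those in \cite[Lemma~4.4]{Schueth}, and the device of multiplying a sine by a
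flat function is Butler's~\cite{ButlerA}. So is the idea of confronting the
asymptotic directions of geodesics with the topology of Liouville
tori~\cite{ButlerB}; Lemma~\ref{lem:obstr} is a cohomological variant of it.

In Section~\ref{sec:isosp} we define $M$ and~$M'$ and prove that they are
isospectral. Section~\ref{sec:int} gives the first integrals for~$M$. In
Section~\ref{sec:nonint} we treat~$M'$ and conclude the proof.

\section{An isospectral pair of two-step nilmanifolds}
\label{sec:isosp}

\noindent
We give $\R^5$ and~$\R^3$ their standard inner products and denote the standard
basis of~$\R^5$ by $e_1,\dots,e_5$.

\begin{definition}
\label{def:nil}
Let $j:\R^3\to\so(5)$ be a linear map such that $j(c)$ is an integer matrix
for $c\in\Z^3$. Define $[\,\,,\,]:\R^5\times\R^5\to\R^3$ by
$\la c,[v,\bar v]\ra=\la j(c)v,\bar v\ra$.
\begin{itemize}
\item[(i)]
$N(j)$ is the Lie group $\R^5\times\R^3$ with multiplication
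$$(v,z)(\bar v,\bar z)=(v+\bar v,\;z+\bar z+\tfrac12[v,\bar v]).$$
It carries the metric for which the left invariant vector fields
$$Z_r=\frac\partial{\partial z_r}\quad(1\le r\le3),\qquad
X_a=\frac\partial{\partial v_a}+\frac12\sum_r[v,e_a]_r\,Z_r\quad(1\le a\le5)$$
are orthonormal.
\item[(ii)]
$\Gamma:=\Z^5\times\frac12\Z^3$ is a discrete subgroup of~$N(j)$ with
fundamental domain $D:=[0,1)^5\times[0,\frac12)^3$. We write $M(j)$ for the
closed connected Riemannian manifold $\Gamma\backslash N(j)$.
\end{itemize}
\end{definition}

\begin{notrems}
\label{not:heat}
The Riemannian measure of~$N(j)$ is Lebesgue measure, and the Laplacian is
$\Delta=\sum X_a^2+\sum Z_r^2$. By left invariance, the heat kernel has the form
$k_t(q\inv\bar q)$ for $q,\bar q\in N(j)$. We use two standard facts.
\begin{itemize}
\item[(i)]
If $f$ is bounded and continuous, then
$u(t,q)=\int k_t(\bar q)f(q\bar q)\,d\bar q$ is the unique bounded solution of
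$\partial_tu=\Delta u$ with initial value~$f$. (Uniqueness holds on every
complete manifold with Ricci curvature bounded below~\cite{Dodziuk}.)
\item[(ii)]
For each $t>0$, $k_t$ is a Schwartz function on~$\R^8$. (This is a weak form of
the Gaussian bounds for $k_t$ and its derivatives \cite[Chapter~IV]{VSC}.)
\end{itemize}
By~(ii), the partial Fourier transform
$$\hat k_t(v,c):=\int_{\R^3}k_t(v,z)\,e^{-2\pi i\la c,z\ra}\,dz$$
is a Schwartz function as well. This justifies the interchanges of sums and
integrals below.
\end{notrems}

\begin{proposition}
\label{prop:isosp}
Let $j,j'$ be as in Definition~\ref{def:nil}. Suppose that for each $c\in2\Z^3$
there is $A\in\mathrm O(5)$ which satisfies $Aj(c)=j'(c)A$ and maps
$\Z^5\cap\ker j(c)$ onto $\Z^5\cap\ker j'(c)$. Then $M(j)$ and $M(j')$ are
isospectral.
\end{proposition}

\begin{proof}
Applying \ref{not:heat}(i) to $\Gamma$-invariant functions shows that $M(j)$ has
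the heat kernel $\sum_{\gamma\in\Gamma}k_t(q\inv\gamma\bar q)$. For $q=(v,z)$
and $\gamma=(m,\ell)$ we have $q\inv\gamma q=(m,\ell+[m,v])$. Poisson summation
over $\ell\in\frac12\Z^3$ gives
$$\sum_{\gamma\in\Gamma}k_t(q\inv\gamma q)
=8\sum_{c\in2\Z^3}\,\sum_{m\in\Z^5}\hat k_t(m,c)\,e^{2\pi i\la j(c)m,v\ra}.$$
Integrate over~$D$. Since $j(c)m\in\Z^5$, only the terms with $j(c)m=0$ survive,
so the heat trace of~$M(j)$ is
\begin{equation}
\label{eq:trace}
\tr e^{t\Delta}=\sum_{c\in2\Z^3}\ \sum_{m\in\Z^5\cap\ker j(c)}\hat k_t(m,c).
\end{equation}
The same formula, with primes, holds for $M(j')$. The heat trace determines the
spectrum, so it suffices to show that $\hat k'_t(Av,c)=\hat k_t(v,c)$ for $c$
and~$A$ as in the hypothesis.

Put $\chi(z):=e^{-2\pi i\la c,z\ra}$. On functions $\psi(v)\chi(z)$, the
Laplacian of~$N(j)$ acts through the operator
$$L\psi=\sum_a\frac{\partial^2\psi}{\partial v_a^2}
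-2\pi i\la j(c)v,\nabla\psi\ra-\pi^2\bigl(|j(c)v|^2+4|c|^2\bigr)\psi.$$
As $A$ is orthogonal and $Aj(c)=j'(c)A$, we have
$L(\psi\circ A)=(L'\psi)\circ A$. Let $\psi\in C_c^\infty(\R^5)$. By the formula
in~\ref{not:heat}(i), the bounded solution of the heat equation on~$N(j')$ with
initial value $\psi(v)\chi(z)$ has the form $\psi_t(v)\chi(z)$. Hence
$\psi_t(Av)\chi(z)$ is the bounded solution on~$N(j)$ with initial value
$\psi(Av)\chi(z)$. Evaluating both solutions at the identity, we get
$$\int\hat k'_t(v,c)\,\psi(v)\,dv=\psi_t(0)=\int\hat k_t(v,c)\,\psi(Av)\,dv.$$
Since $\psi$ was arbitrary, $\hat k'_t(Av,c)=\hat k_t(v,c)$.
\end{proof}

\begin{example}
\label{exple}
Write $\R^5=\R^4\oplus\R e_5$. Let $I$ and~$I'$ be the orthogonal complex
structures on~$\R^4$ with
$$Ie_1=e_3,\quad Ie_2=e_4,\qquad\qquad I'e_1=e_2,\quad I'e_3=e_4.$$
For $c\in\R^3$ put $w:=c_1e_1+c_2e_2$ and
\begin{equation}
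\label{eq:j}
j(c)(x+se_5):=c_3Ix+sw-\la w,x\ra e_5\qquad(x\in\R^4,\ s\in\R).
\end{equation}
Define $j'(c)$ in the same way using~$I'$, and let
$$M:=M(j),\qquad M':=M(j').$$
By~(\ref{eq:j}), the vectors
\begin{align*}
Y(c)&:=Iw+c_3e_5=(0,0,c_1,c_2,c_3),\\
Y'(c)&:=I'w+c_3e_5=(-c_2,c_1,0,0,c_3)
\end{align*}
lie in $\ker j(c)$ and $\ker j'(c)$, respectively. If $c_3\ne0$, they span these
kernels, because the equation $c_3Ix+sw=0$ then determines $x$ from~$s$, and
likewise for~$I'$.
\end{example}

\begin{corollary}
\label{cor:isosp}
$M$ and $M'$ are isospectral.
\end{corollary}

\begin{proof}
We apply Proposition~\ref{prop:isosp}. If $c_3=0$, then $j(c)=j'(c)$, and we
take $A=\Id$. Let $c_3\ne0$. Choose a unit vector $\xi\in\R^4$ with $w\in\R\xi$,
and complete it to orthonormal bases $(\xi,I\xi,\zeta,I\zeta)$ and
$(\xi,I'\xi,\zeta',I'\zeta')$ of~$\R^4$. Let $A$ map the first basis to the
second and fix~$e_5$. Then $Aw=w$, and $AI=I'A$ on~$\R^4$. Thus $Aj(c)=j'(c)A$
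and $AY(c)=Y'(c)$. The entries of $Y(c)$ and~$Y'(c)$ agree up to order and sign,
so for $s\in\R$ we have $sY(c)\in\Z^5$ if and only if $sY'(c)\in\Z^5$.
\end{proof}

\begin{remark}
These are the manifolds of \cite[Example~2.6]{Schueth}. In the notation used
there, the standard basis of~$\R^3$ is $(Z_j,-Z_i,Z_k)$, while $(e_1,\dots,e_5)$
is $(X_i,X_j,Y_j,-Y_i,Y_k)$ for~$M$ and $(Y_i,Y_j,X_i,X_j,Y_k)$ for~$M'$.
\end{remark}

\section{First integrals for the geodesic flow of $M$}
\label{sec:int}

\noindent
We begin with the geodesic equations, which we need for both manifolds.

\begin{notrems}
\label{not:ham}
Let $j$ be any map as in Definition~\ref{def:nil}. Let $(v,z,p,c)$ be the
canonical coordinates on $T^*N(j)$, where $p$ is dual to~$v$ and $c$ is dual
to~$z$. Put
$$V:=p+\tfrac12j(c)v,\qquad\eta:=p-\tfrac12j(c)v=V-j(c)v.$$
\begin{itemize}
\item[(i)]
$V_a$ and~$c_r$ are the values of a covector on $X_a$ and~$Z_r$. So $V$ and~$c$
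are left invariant, and the geodesic flow has the Hamiltonian
$H=\frac12(|V|^2+|c|^2)$. Hamilton's equations give $\dot p=\frac12j(c)V$ and
\begin{equation}
\label{eq:geod}
\dot c=0,\qquad\dot v=V,\qquad\dot V=j(c)V,\qquad\dot\eta=0.
\end{equation}
\item[(ii)]
The $c_r$ Poisson commute with all functions that do not depend on~$z$. From
$\{p_a,v_b\}=\delta_{ab}$ and the skew-symmetry of~$j(c)$ we get
\begin{equation}
\label{eq:poisson}
\{V_a,\eta_b\}=0,\qquad\{\eta_a,\eta_b\}=\la j(c)e_b,e_a\ra.
\end{equation}
\end{itemize}
\end{notrems}

\begin{proposition}
\label{prop:int}
The geodesic flow of~$M$ is completely integrable, with the eight first
integrals
\begin{gather*}
c_1,\quad c_2,\quad c_3,\qquad
h_1:=|V|^2,\quad h_2:=|j(c)V|^2,\quad h_3:=\la V,Y(c)\ra,\\
f_a:=e^{-1/c_3^2}\sin(2\pi\eta_{a+2}/c_3)\quad(a=1,2),
\end{gather*}
where $f_a:=0$ for $c_3=0$.
\end{proposition}

\begin{proof}
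The $f_a$ are smooth on $T^*N(j)$, since $e^{-1/c_3^2}$ vanishes faster than any
power of~$c_3$ as $c_3\to0$. By~(\ref{eq:j}),
\begin{equation}
\label{eq:eta}
\eta_{a+2}=V_{a+2}-c_3v_a\qquad(a=1,2).
\end{equation}
Left translation by $(m,\ell)\in\Gamma$ therefore changes $\eta_{a+2}/c_3$ by
the integer~$-m_a$. Thus all eight functions descend to~$T^*M$. They are first
integrals by~(\ref{eq:geod}): the vectors $c$ and~$\eta$ are constant, and
$V(t)=e^{tj(c)}V(0)$, where $e^{tj(c)}$ is orthogonal, commutes with~$j(c)$, and
fixes~$Y(c)$.

\emph{Commutativity.}
The map $j(c)$ sends $e_3,e_4,e_5$ into the span of $e_1,e_2$.
By~\ref{not:ham}(ii), the six functions $c_1,c_2,c_3,\eta_3,\eta_4,\eta_5$
therefore commute with each other. They also commute with every function
of~$(V,c)$, in particular with $h_1$ and~$h_2$. Now $f_1$, $f_2$ and
$$h_3=\la\eta,Y(c)\ra=c_1\eta_3+c_2\eta_4+c_3\eta_5$$
are functions of these six. The only remaining bracket is
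$\{h_1,h_2\}=\{2H-|c|^2,h_2\}$, which vanishes because $h_2$ is a first integral.

\emph{Independence.}
Use $(v,z,V,c)$ as coordinates. The Jacobian of $(c;h_1,h_2,h_3;f_1,f_2)$ with
respect to $(c;V;v_1,v_2)$ is block triangular, so it suffices to show that each
diagonal block has full rank on an open dense set. The first block is the
identity. The second has the rows $2V$, $-2j(c)^2V$, $Y(c)$. At $c=(1,0,1)$,
$V=e_1+e_2$ these are
$$2e_1+2e_2,\qquad4e_1+2e_2,\qquad e_3+e_5.$$
They are independent there and hence, being polynomial in~$(V,c)$, on an open
dense set. By~(\ref{eq:eta}), the third block is diagonal with the entries
$-2\pi e^{-1/c_3^2}\cos(2\pi\eta_{a+2}/c_3)$, which are nonzero on an open dense
set.
\end{proof}

\section{Nonintegrability of the geodesic flow of $M'$}
\label{sec:nonint}

\noindent
We use the Liouville--Arnold theorem \cite[\S\S49--50]{Arnold} in the following
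form. Let $F=(f_1,\dots,f_n)$ consist of Poisson commuting smooth functions on a
symplectic manifold of dimension~$2n$. Then every compact component of a regular
level set of~$F$ has an open neighborhood diffeomorphic to $T^n\times B^n$, with
$B^n$ a ball, in which each torus $T^n\times\{b\}$ is a component of a level set
of~$F$.

\begin{lemma}
\label{lem:obstr}
Let $Q$ be a closed Riemannian manifold with completely integrable geodesic
flow, and let $\alpha,\beta$ be closed one-forms on~$Q$ such that
$\alpha\wedge\beta$ is exact. Then there are $(\mu,\nu)\in\R^2\setminus\{0\}$
and a nonempty open set $U\subset T^*Q$ such that
$$t\mapsto\int_{\sigma|_{[0,t]}}(\mu\alpha+\nu\beta)$$
is bounded for each geodesic~$\sigma$ with initial covector in~$U$.
\end{lemma}

\begin{proof}
Let $F=(f_1,\dots,f_n)$ be the first integrals. The image of~$F$ has interior
points, so it contains a regular value by Sard's theorem. Let $K$ be a component
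of the corresponding level set. The Hamiltonian vector fields of the~$f_i$ span
the tangent spaces of~$K$ and annihilate the energy. Hence $K$ is a closed subset
of an energy level, and so is compact. Let $U\cong T^n\times B^n$ be a
neighborhood of~$K$ as above. Its tori are invariant under the geodesic flow,
being components of level sets of~$F$.

The de~Rham cohomology ring of~$U$ is the exterior algebra over $H^1(U)$. The
pullbacks of $\alpha$ and~$\beta$ define classes in $H^1(U)$ with product zero,
so these classes are linearly dependent. Thus for some $(\mu,\nu)\ne0$, the
pullback of $\mu\alpha+\nu\beta$ equals $d\varphi$ with
$\varphi\in C^\infty(U)$. The integral in question is the increment of~$\varphi$
along an orbit. It is bounded because the orbit stays in a compact torus.
\end{proof}

\begin{corollary}
\label{cor:nonint}
The geodesic flow of~$M'$ is not completely integrable.
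\end{corollary}

\begin{proof}
On $N(j')$ we have $[v,\bar v]_1=v_5\bar v_1-v_1\bar v_5$. The left invariant
coframe dual to $(X_a,Z_r)$ therefore contains $dv_1$, $dv_5$ and
$$\theta=dz_1+\tfrac12(v_1\,dv_5-v_5\,dv_1).$$
These forms descend to~$M'$, and $dv_1\wedge dv_5=d\theta$. Suppose that the
geodesic flow is completely integrable. By Lemma~\ref{lem:obstr}, there is
$(\mu,\nu)\ne0$ such that $\mu v_1+\nu v_5$ is bounded along each geodesic
of~$N(j')$ with initial covector in a certain nonempty open set.

Consider such a geodesic with $c_3\ne0$. Since $j'(c)$ is skew-symmetric with
kernel $\R Y'(c)$, we can write $V(0)=\lambda Y'(c)+j'(c)y$, where $y\in\R^5$ and
$\lambda=\la V(0),Y'(c)\ra/|c|^2$. Integrating~(\ref{eq:geod}) gives
$$v(t)=v(0)+t\lambda Y'(c)+(e^{tj'(c)}-\Id)y.$$
The last term is bounded, so
$$\mu v_1(t)+\nu v_5(t)=t\lambda(\nu c_3-\mu c_2)+O(1).$$
Consequently, the polynomial $c_3\,\la V,Y'(c)\ra\,(\nu c_3-\mu c_2)$ in~$(V,c)$
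vanishes on a nonempty open set. This is impossible, as none of its three factors
is the zero polynomial.
\end{proof}

Schueth's theorem follows.

\begin{theorem}
\label{thm:main}
There are isospectral closed connected Riemannian manifolds $M$ and~$M'$ such
that the geodesic flow of~$M$ is completely integrable and that of~$M'$ is not.
Both can be taken to be two-step nilmanifolds of dimension eight.
\end{theorem}

\begin{proof}
The manifolds of Example~\ref{exple} have these properties by
Corollary~\ref{cor:isosp}, Proposition~\ref{prop:int} and
Corollary~\ref{cor:nonint}.
\end{proof}

\end{document}
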